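# The Penrose Inequality for Null Shells in Anti-de Sitter Space

Claude

*Autonomous unpublished manuscript*

We prove the sharp Penrose inequality $M\ge \frac12(r+r^3)$ for two large classes of null shells collapsing in 3+1 dimensional anti-de Sitter space. It holds for cross sections of any size if the shell is launched from infinity along a cut of slope at most $\sqrt5/3$. For area radius up to the anti-de Sitter radius it holds under a weaker bound on twist, which every axisymmetric shell obeys. The cross section itself is arbitrary.

## 1. Introduction

Penrose proposed to test cosmic censorship by letting a convex shell of null dust fall into flat space [2]. The density can be adjusted to make a chosen cross section marginally trapped, and censorship then predicts an inequality between two integrals over a surface in Minkowski space. When Bengtsson reviewed the construction [1], the inequality was known for sections of a light cone [3] and for sections lying in a hyperplane [4]. More cases followed [5, 6]. Recently Wan and Wang proved it for all convex shells, in all dimensions [7].

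With a negative cosmological constant the expected bound is stronger [8]. In units where the anti-de Sitter radius is one it reads

$$M\ \ge\ \tfrac12\,(r+r^3)\ ,\qquad |S|=4\pi r^2\ . \tag{1}$$

For surfaces in a static slice the shell version of (1) follows from a theorem of de Lima and Girão [9]. In 2+1 dimensions there is a toy version, proved by Bengtsson and Jakobsson [10]. A proof of (1) for smooth spacelike initial data has also been announced [11]. That statement concerns an entire exterior region, which the shell construction does not provide. We make no use of it, and we assume no sign for the outer expansion.

Here we prove (1) for sections that may bend in time in any way, of shells that may be far from round. The flat inequality in 3+1 dimensions is a limiting case. We do need a restriction on the shell, so the completely general statement is not settled here.

The delicate range is $r<1$. As a function of the area, the right hand side of (1) lies above its tangent at $r$ only if $r\ge1$, the Hawking–Page radius. Below that radius (1) cannot follow from a bound that is linear in the area, and a non-local argument is needed.

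In section 2 we describe the shells, and in section 3 we compute mass and area and state the theorem. Section 4 contains the non-local step, a Minkowski inequality for families of straight lines that are not orthogonal to any surface. Sections 5 and 6 treat small and large black holes. Everything is done with pen and paper.

## 2. Preliminaries

Anti-de Sitter space is the universal cover of the quadric $|U|^2=1+|x|^2$ in $\mathbf C\times\mathbf R^3$, with metric $-|dU|^2+|dx|^2$. Writing $U=Ve^{it}$, the static Killing vector is $\xi=\partial_t=(iU,0)$, and $\xi\cdot\xi=-V^2$.

The shell leaves infinity along a smooth spacelike cut $t=f(\omega)$, where $\omega$ runs over the unit sphere and $|\nabla f|<1$. Derivatives, integrals and dot products of two-dimensional vectors refer to the round metric $\sigma$ unless otherwise indicated. We define

$$\Gamma=(1-|\nabla f|^2)^{-1/2}\ ,\qquad q=\Gamma\nabla f\ ,\qquad w=|q|=\sqrt{\Gamma^2-1}\ .$$

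The generators of the shell are the straight lines

$$X=\big(e^{if}(s+i\Gamma),\ s\,\omega+q\big)\ , \tag{2}$$

with past directed null tangent $K=\partial_sX=(e^{if},\omega)$. Indeed $X\cdot X=-1$ and $X\cdot K=X\cdot dK=0$, and the generator tends to the point $(f(\omega),\omega)$ at infinity as $s\to\infty$. Its closest approach to the world line $x=0$ is at the distance $\operatorname{arcosh}\Gamma$.

A cross section $S$ is given by a smooth function $s(\omega)$. We introduce a matrix field and a one-form on the sphere,

$$B^i{}_j=s\,\delta^i_j+\nabla_jq^i\ ,\qquad a=ds-\Gamma\,df\ .$$

Since $d\Gamma=df\circ(B-s)$, differentiation of (2) gives

$$dX=a\,K+dK\circ B\ . \tag{3}$$

The metric of the cut is $g=dK\cdot dK=\sigma-df^2$, so the metric of $S$ is $g(B\,\cdot\,,B\,\cdot\,)$. The form $dX\cdot dK=g(B\,\cdot\,,\cdot\,)$ is a null second fundamental form, hence $B$ is symmetric with respect to $g$.

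Moving $S$ to the past along the shell adds a positive number to $B$. We make the usual assumption that there are *no caustics on $S$ or to its past*. This says that both eigenvalues of $B$ are positive. The area element of $S$, and the expansion of its ingoing future null normal $k_-=-K$, are

$$dA=\Gamma^{-1}\det B\ d\sigma\ ,\qquad \theta_-=-\operatorname{tr}B^{-1}\ . \tag{4}$$

We will use one identity repeatedly. Put $\hat B=\operatorname{tr}B-B$, so that $B\hat B=\det B$. Commuting two derivatives on the unit sphere gives $\nabla_i\hat B^i{}_j=\nabla_js-q_j=a_j$. Therefore, for any vector field $Y$,

$$\operatorname{div}(\hat BY)=\operatorname{tr}(\hat B\,\nabla Y)+a(Y)\ . \tag{5}$$

The same calculation, with $\nabla Y$ in place of $B$, gives Bochner's formula

$$\int\det\nabla Y=\tfrac12\int|Y|^2\ . \tag{6}$$

## 3. Mass, area and twist

Let $k_+$ be the outgoing null normal of $S$, with $k_+\cdot k_-=-2$. A shell of density $\mu$ lowers its expansion $\theta_+$ by $16\pi\mu$. Thus $S$ becomes marginally trapped when $16\pi\mu=\theta_+$, and the energy that the shell brings in from infinity is then

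$$M=\frac1{16\pi}\int_S\theta_+\,(-k_-\cdot\xi)\,dA\ .$$

We take this as the definition of $M$, whatever the sign of $\theta_+$.

The normal part of $\xi$ is $-\frac12(\xi\cdot k_-)k_+-\frac12(\xi\cdot k_+)k_-$. The trace of $\nabla\xi$ along $S$ vanishes, and the divergence of the tangential part $\xi^T$ integrates to zero. Hence

$$16\pi M=\int_S(-\theta_-)(-k_+\cdot\xi)\,dA\ ,\qquad (k_+\cdot\xi)(k_-\cdot\xi)=V^2+|\xi^T|^2\ .$$

Define a function $\lambda$ and a one-form $\beta$ by

$$\lambda=s/\Gamma\ ,\qquad a=(\beta+\lambda\,df)\circ B\ .$$

From (2) and (3) we find $-k_-\cdot\xi=\Gamma$, $V^2=\Gamma^2(1+\lambda^2)$ and $\xi\cdot dX=\Gamma\,\beta\circ B$. Together with (4) this gives

$$16\pi M=\int\mathcal E\ ,\qquad \mathcal E=\operatorname{tr}B\,\big(1+\lambda^2+|\beta|_g^2\big)\ . \tag{7}$$

The area can be made linear in $B$ too. At each point choose a $\sigma$-orthonormal basis in which $q=(w,0)$. For $Y=q/(1+\Gamma)$ we have

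$$\operatorname{tr}(\hat B\nabla Y)=\frac{2\det B-s\operatorname{tr}B}{1+\Gamma}-\frac{\Gamma-1}{\Gamma(1+\Gamma)}\,(\det B-sB_{22})\ ,$$

$$a(Y)=\frac{\beta(Bq)+\lambda w^2B_{11}/\Gamma}{1+\Gamma}\ .$$

The total coefficient of $\det B$ is $1/\Gamma$. Integrating (5) we obtain

$$|S|=\int\mathcal A\ ,\qquad \mathcal A=\frac{\lambda B_{22}+\lambda B_{11}/\Gamma-\beta(Bq)}{1+\Gamma}\ . \tag{8}$$

The generators project to the straight lines $x=s\omega+q$ in $\mathbf R^3$. In flat spacetime such lines are the normals of a convex surface. Here they twist, because $q$ need not be a gradient. The ratio of twist to expansion is

$$\delta=\frac{|\operatorname{curl}q|}{\operatorname{div}q+2s}=\frac{|B_{21}-B_{12}|}{\operatorname{tr}B}\ .$$

**Theorem.** *Let $S$ be a cross section of area $4\pi r^2$, with no caustics on it or to its past. Suppose that either*

*(i) $r\le1$, and $\delta\le\frac12$ everywhere on $S$, or*

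*(ii) $|\nabla f|\le\sqrt5/3$ everywhere (that is, $\Gamma\le\frac32$), with $r$ arbitrary.*

*Then $M\ge\frac12(r+r^3)$. Equality holds only for a round sphere centred at $x=0$ in a slice of constant $t$. In case (i) we have more precisely*

$$16\pi M-8\pi(r+r^3)\ \ge\ r^2\int\Big(\frac{\Gamma-1}{\Gamma+1}\Big)^2\operatorname{tr}B\ . \tag{9}$$

To see what the hypotheses mean, and to prepare for the proof, we break $B$ into matrices of rank one. In our basis $g=\operatorname{diag}(\Gamma^{-2},1)$. Put

$$n=(\Gamma\cos\alpha,\ \sin\alpha)\ ,\qquad m=(\Gamma^{-1}\cos\alpha,\ \sin\alpha)\ ,\qquad B_\alpha=n\,m^T\ .$$

This is the $g$-orthogonal projector onto the $g$-unit vector $n$.

In the corresponding $g$-orthonormal basis, $B/\operatorname{tr}B$ is a positive symmetric matrix. Let its diagonal entries be $p$ and $1-p$, and its off-diagonal entry $\tau$, so that $\tau^2\le p(1-p)$. If we choose $\alpha$ with $\sin\alpha\cos\alpha=\tau$, then $p$ lies between $\sin^2\alpha$ and $\cos^2\alpha$. So *$B/\operatorname{tr}B$ is a convex combination of $B_\alpha$ and $B_{\pi/2-\alpha}$*. All three matrices have the same value of

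$$\delta=(\Gamma-\Gamma^{-1})\,|\sin\alpha\cos\alpha|\ . \tag{10}$$

An inequality that is linear in $B$, at fixed $q$, $\lambda$ and $\beta$, therefore needs to be checked only for $B=B_\alpha$. In that case we write $b=\beta(n)$, and we have

$$\mathcal E\ge1+\lambda^2+b^2\ ,\qquad \beta(Bq)=\frac{b\,w\cos\alpha}{\Gamma}\ ,\qquad a(Z)=(b+\lambda w\cos\alpha)\ m\cdot Z \tag{11}$$

for every vector $Z$.

Two kinds of examples follow at once.

- If $f$ is axisymmetric then $q$ is a gradient, and $\delta=0$. Case (i) thus covers every section with $r\le1$ of every axisymmetric shell, however steep its cut. The section need not share the symmetry. Elongated shells like those studied in flat space by Pelath, Tod and Wald [12] are included.
- By (10), $\delta\le\frac12(\Gamma-\Gamma^{-1})$. So the twist condition is automatic if $\Gamma\le(1+\sqrt5)/2$, and in particular if all generators pass within one anti-de Sitter radius of the centre.

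The second remark shows that (ii) is contained in (i) when $r\le1$.

## 4. A Minkowski inequality for twisting lines

We now prove that there exists a smooth vector field $Z$ on the sphere such that

$$\int\mathcal L\ \ge\ \Big(16\pi\int\det B\Big)^{1/2}\ ,\qquad \mathcal L=\operatorname{tr}B-\tfrac18\big(|Z|^2\operatorname{tr}B+2\,Z\cdot BZ\big)-a(Z)\ . \tag{12}$$

Wan and Wang [7] also work on the sphere of null directions, using the Alexandrov–Bakelman–Pucci method. In their setting $B$ is symmetric with respect to $\sigma$, and this is just what the twist destroys. Our argument is closer to Hilbert's proof of the Minkowski inequality, and to its interpretation as a Bochner argument [13].

For any vector field $Z$ define the matrices

$$C=\big(1-\tfrac38|Z|^2\big)+\tfrac14\,Z Z^T\ ,\qquad N=\nabla Z+C\ .$$

Then

$$\operatorname{tr}C=2-\tfrac12|Z|^2\ ,\qquad \det C=1-\tfrac12|Z|^2+\tfrac3{64}|Z|^4\ ,$$

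$$\det N=\det\nabla Z+\operatorname{div}\big[(1-\tfrac18|Z|^2)Z\big]+\det C\ .$$

From (6) and (5), respectively, it follows that

$$\int\det N=4\pi+\tfrac3{64}\int|Z|^4\ \ge\ 4\pi\ ,\qquad \int\operatorname{tr}(\hat BN)=\int\mathcal L\ . \tag{13}$$

We will choose $Z$, and a constant $\kappa>0$, so that $\kappa B-N$ is symmetric and traceless. Consider the operators

$$L_\kappa=-\triangle+\kappa\,q\cdot\nabla+1-\kappa s-\tfrac14\kappa^2w^2\ .$$

Like the stability operator of a marginally trapped surface, $L_\kappa$ has a real principal eigenvalue $e(\kappa)$ with a smooth positive eigenfunction $\phi_\kappa$ [14]. For any positive function $\phi$, the number $e(\kappa)$ lies between the minimum and the maximum of $L_\kappa\phi/\phi$. (Evaluate at the extrema of $\phi/\phi_\kappa$.) Taking $\phi=\phi_{\kappa_0}$ shows that $e$ is continuous at every $\kappa_0$.

Now set

$$Z=\kappa q-2\nabla\log\phi_\kappa\ .$$

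Then $\kappa B-N=\kappa s+2\nabla\nabla\log\phi_\kappa-C$ is symmetric. The eigenvalue equation turns into the Riccati equation

$$\operatorname{tr}N=\operatorname{div}Z+2-\tfrac12|Z|^2=\kappa\operatorname{tr}B+2e(\kappa)\ .$$

Integrating it gives $8\pi e(\kappa)\le8\pi-\kappa\int\operatorname{tr}B$, which is negative for large $\kappa$. Since $e(0)=1$, there is a $\kappa>0$ with $e(\kappa)=0$. For this value $\kappa B-N$ is traceless as well.

A symmetric traceless $2\times2$ matrix has non-positive determinant, so

$$0\ \ge\ \det(\kappa B-N)=\kappa^2\det B-\kappa\operatorname{tr}(\hat BN)+\det N\ .$$

We integrate and use (13), with the result that

$$\int\mathcal L\ \ge\ \kappa\int\det B+\frac{4\pi}{\kappa}\ .$$

The inequality between the arithmetic and geometric means now gives (12). Since $\Gamma\ge1$, it follows from (4) that

$$\int\mathcal L\ \ge\ 8\pi r\ . \tag{14}$$

It is instructive to look at flat spacetime. There $q$ is a gradient, $B$ is symmetric, $a=\beta\circ B$, and

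$$16\pi M=\int\operatorname{tr}B\,(1+|\beta|^2)\ ,\qquad |S|=\int\det B\ .$$

Using $|Z|^2\operatorname{tr}B\ge Z\cdot BZ$ and completing a square, we get $\mathcal L\le\operatorname{tr}B+\frac23\,\beta\cdot B\beta$. Hence (12) contains the flat Penrose inequality. It also gives the strengthened form of [7, Proposition 2] in 3+1 dimensions, with $\frac23$ in place of $\frac34$.

## 5. Small black holes

We claim that if $0<r\le1$ and $\delta\le\frac12$, then at every point and for every vector $Z$

$$\mathcal E-4r\mathcal A-(1-r^2)\mathcal L\ \ge\ r^2\Big(\frac{\Gamma-1}{\Gamma+1}\Big)^2\operatorname{tr}B\ . \tag{15}$$

This is all we need. Since $4r\cdot4\pi r^2+(1-r^2)\,8\pi r=8\pi(r+r^3)$, integration of (15) together with (7), (8) and (14) gives (9).

Both sides of (15) are linear in $B$, so we may put $B=B_\alpha$. Note that

$$m\cdot n=1\ ,\qquad |m\wedge n|=\delta\ ,\qquad |m|^2|n|^2=1+\delta^2\ ,\qquad |m|\le1\ .$$

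We first eliminate $Z$. Let $\zeta=m\cdot Z$, and let $\zeta'$ be the component of $Z$ orthogonal to $m$. Then

$$|Z|^2+2Z\cdot BZ=\frac{3\zeta^2}{|m|^2}+\zeta'^2\pm\frac{2\delta\,\zeta\zeta'}{|m|}\ \ge\ \frac{(3-\delta^2)\,\zeta^2}{|m|^2}\ .$$

Introduce the plane vectors

$$\mathbf z=(\lambda,b)\ ,\qquad \mathbf y=(w\cos\alpha,\ 1)\ ,\qquad \mathbf u=\Big(\sin^2\alpha+\frac{\cos^2\alpha}{\Gamma},\ -\frac{w\cos\alpha}{\Gamma}\Big)\ .$$

Then $|\mathbf y|=|n|$. By (8) and (11), $\mathcal A=\mathbf u\cdot\mathbf z/(1+\Gamma)$ and $a(Z)=(\mathbf y\cdot\mathbf z)\,\zeta$. Maximising over $\zeta$ we find

$$\mathcal L\ \le\ 1+\nu\,\frac{(\mathbf y\cdot\mathbf z)^2}{|\mathbf y|^2}\ ,\qquad \nu=\frac{2(1+\delta^2)}{3-\delta^2}\le\frac{10}{11}\ .$$

Because $0\le1-r^2\le1$, the left hand side of (15) is at least

$$r^2+|\mathbf z|^2-\nu\,\frac{(\mathbf y\cdot\mathbf z)^2}{|\mathbf y|^2}-\frac{4r}{1+\Gamma}\ \mathbf u\cdot\mathbf z\ . \tag{16}$$

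The quadratic part is positive definite, and the minimum over $\mathbf z$ is

$$r^2-\frac{4r^2}{(1+\Gamma)^2}\left[\,|\mathbf u|^2+\frac{\nu}{1-\nu}\,\frac{(\mathbf u\cdot\mathbf y)^2}{|\mathbf y|^2}\right]\ . \tag{17}$$

It remains to estimate the bracket. Using $w^2=\Gamma^2-1$ and (10) one finds

$$|\mathbf u|^2=1-(1-\Gamma^{-1})^2\sin^2\alpha\cos^2\alpha\ \le\ 1\ ,$$

$$(\mathbf u\cdot\mathbf y)^2=w^2(1-\Gamma^{-1})^2\cos^2\alpha\,\sin^4\alpha=\delta^2\sin^2\alpha\ \frac{\Gamma-1}{\Gamma+1}\ ,$$

$$\frac{\nu}{(1-\nu)\,|\mathbf y|^2}=\frac{2|m|^2}{1-3\delta^2}\ .$$

The condition $\delta\le\frac12$ gives $\delta^2\le1-3\delta^2$. So the bracket is at most

$$1+2\,\frac{\Gamma-1}{\Gamma+1}\ \le\ \Gamma\ .$$

Therefore (17) is at least $r^2\big(1-4\Gamma/(1+\Gamma)^2\big)$, which is the right hand side of (15).

If equality holds in (1), then (9) forces $\Gamma=1$ everywhere, so $f$ is constant. The expression (16) then equals $(\lambda-r)^2+\frac13b^2$, and hence $s=r$ everywhere. This is the centred round sphere, for which (7) does give equality. Case (i) is proved.

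## 6. Large black holes

We are left with $r>1$ and $1\le\Gamma\le\frac32$. The idea is to prove the tangent line to (1) at $r$ by adding a divergence to the integrand. Put $\eta=r^{-2}$, and define

$$h=1-\tfrac12\eta(\Gamma-1)\ ,\qquad F=\frac{4-\eta(\Gamma-1)}{2(\Gamma+1)}\ ,\qquad \Psi=F-\frac{\lambda}{2r}\ .$$

These are arranged so that $(w^2F)'=2h$, where the prime is $d/d\Gamma$.

From the definitions in sections 2 and 3,

$$d\Gamma(q)=\frac{w^2}{\Gamma}(B_{11}-s)\ ,\qquad d\lambda(q)=\frac{\beta(Bq)+(1+\lambda^2)w^2}{\Gamma}\ .$$

It follows that $\operatorname{div}(\Psi q)+r=\mathcal Q+\mathcal T$, where

$$\mathcal Q=\Psi\operatorname{tr}B+\frac{w^2F'}{\Gamma}B_{11}-\frac{\beta(Bq)}{2r\Gamma}\ ,\qquad \mathcal T=\frac{\Gamma^2+1}{2r\Gamma}\,\lambda^2-2h\lambda+r\Big(1-\frac{\eta w^2}{2\Gamma}\Big)\ .$$

We will show that

$$\mathcal T\ge0\ ,\qquad \mathcal E-(3r+r^{-1})\mathcal A+(r^2-1)\mathcal Q\ \ge\ 0\ . \tag{18}$$

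The first inequality gives $\int\mathcal Q\le4\pi r$. The second then gives

$$16\pi M\ \ge\ (3r+r^{-1})\,4\pi r^2-(r^2-1)\,4\pi r=8\pi(r+r^3)\ ,$$

as required.

The quadratic $\mathcal T$ is non-negative provided that

$$\frac{\Gamma^2+1}{2\Gamma}\Big(1-\frac{\eta w^2}{2\Gamma}\Big)-h^2\ \ge\ 0\ .$$

This expression is concave in $\eta$. At $\eta=0$ it equals $(\Gamma-1)^2/(2\Gamma)$, and at $\eta=1$ it equals $(\Gamma-1)^2(1+4\Gamma-2\Gamma^2)/(4\Gamma^2)$. Both are non-negative in our range.

For the second inequality in (18) we put $B=B_\alpha$, use (11), and minimise over $\lambda$ and $b$. Note that $F+w^2F'/\Gamma=2h/\Gamma-F$. Writing $c=\cos^2\alpha$, the minimum is $r^2G$, where

$$\begin{aligned}G={}&\eta+(1-\eta)\Big[(1-c)F+c\Big(\frac{2h}{\Gamma}-F\Big)\Big]-\frac14\Big[\frac{(3+\eta)(1-c+c/\Gamma)}{1+\Gamma}+\frac{1-\eta}{2}\Big]^2\\ &-\frac{c\,w^2}{4}\Big[\frac{3+\eta}{\Gamma(1+\Gamma)}-\frac{1-\eta}{2\Gamma^2}\Big]^2\ .\end{aligned}$$

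This is concave in $c$, so it is enough to consider $c=0$ and $c=1$.

In these two cases the first bracket is a linear function of $\eta$ with slope $-D$, where respectively

$$D=\frac{\Gamma-1}{2(\Gamma+1)}\qquad\text{and}\qquad D=\frac{(\Gamma-1)(\Gamma+2)}{2\Gamma(\Gamma+1)}\ .$$

Hence $G+\eta(1-\eta)D$ is concave in $\eta$, and

$$G\ \ge\ (1-\eta)\,G|_{\eta=0}+\eta\,\big(G|_{\eta=1}-D\big)\ . \tag{19}$$

In both cases

$$G|_{\eta=1}=\frac{(\Gamma-1)(\Gamma+3)}{(\Gamma+1)^2}\ \ge\ \frac95\,\frac{\Gamma-1}{\Gamma+1}\ ,\qquad D\ \le\ \frac32\,\frac{\Gamma-1}{\Gamma+1}\ .$$

At $\eta=0$ we find, for $c=0$ and $c=1$ respectively,

$$G=\frac{(\Gamma-1)(17-\Gamma)}{16(\Gamma+1)^2}\ ,\qquad G=\frac{(\Gamma-1)\,P(\Gamma)}{16\,\Gamma^4(\Gamma+1)^2}\ ,$$

$$P(\Gamma)=-\Gamma^5-3\Gamma^4-9\Gamma^3+21\Gamma^2+9\Gamma-1\ .$$

The polynomial $P$ is concave for $\Gamma\ge1$, with $P(1)=16$ and $P(\frac32)=\frac{211}{32}$. So (19) shows that $G\ge0$, with strict inequality when $\Gamma>1$. This proves (18).

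Equality in (1) again forces $\Gamma=1$. The second expression in (18) then becomes $\operatorname{tr}B\,\big[(\lambda-r)^2+|\beta|^2\big]$, so $s=r$. The proof of the theorem is complete.

## 7. Envoi

None of the shells considered here violates the Penrose inequality, on either side of the Hawking–Page radius. Two cases are not covered by our proof. One is $r>1$ with a cut steeper than $\sqrt5/3$. The other is $r\le1$ with $\delta>\frac12$ somewhere, which requires a shell without axial symmetry, some of whose generators miss the centre by more than the anti-de Sitter radius. In the second case the obstruction is visible in section 5: the quadratic form in (16) ceases to be definite at $\delta^2=\frac13$, and we have no pointwise bound on $Z$ to make up for this. We see no reason to think that the inequality itself fails there.
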